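\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[Hyponormal generators]{$K$-theory detects hyponormal generators of purely large extensions}
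\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which separable unital $C^*$-algebras have a hyponormal generator, among all those that are purely large extensions of their abelianisation. As a consequence, every separable stable $C^*$-algebra is the commutator ideal of the $C^*$-algebra of a hyponormal operator. We also characterise the existence of a subnormal generator when the commutator ideal is essential, purely infinite and simple, and when the character space is a circle.
\end{abstract}

\maketitle

\section{Introduction}

Which $C^*$-algebras can be generated by one hyponormal operator, or by one subnormal operator? Recall that $T$ is \emph{hyponormal} if $T^*T\geq TT^*$, and \emph{subnormal} if it is the restriction of a normal operator to an invariant subspace. For von Neumann algebras there is little obstruction: every properly infinite von Neumann algebra on a separable Hilbert space has a hyponormal generator (\cite{Wogen}). Work on the $C^*$-algebraic question goes back at least to Putnam and to Conway and McGuire in 1984 (\cite{Putnam,CM}, see also \cite{McGuire}).

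The $C^*$-algebraic situation is far more rigid. Let $A$ be a separable unital $C^*$-algebra with commutator ideal $I$ and character space $X$, so that there is an extension
\begin{equation}\label{eq:ext}
0\longrightarrow I\longrightarrow A\longrightarrow C(X)\longrightarrow 0 .
\end{equation}
A hyponormal generator identifies $X$ with its left spectrum (\cite{Bunce}). Thus $X$ must be non-empty and planar, and indices can have only one sign. The known constructions of single generators (see \cite{OZ,TW,CGW} for instance) give no control over the sign of $T^*T-TT^*$.

The most complete results we know of are due to Feldman and McGuire (\cite{FM06}, see also \cite{FM08}). Their main results concern $C^*$-algebras of irreducible essentially normal operators. There $I$ is the algebra $\KK$ of compact operators, and \eqref{eq:ext} is classified by \cite{BDF}. In this paper $I$ may be any non-zero separable stable $C^*$-algebra. We solve the hyponormal problem whenever \eqref{eq:ext} is \emph{purely large} in the sense of Elliott and Kucerovsky (Definition~\ref{def:pl}). This holds if $I$ is a proper essential ideal that is either $\KK$ or purely infinite and simple (\cite{EK}). It also holds for every full extension by a stable ideal with the corona factorisation property (\cite{KN}).

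Write $\delta_1\colon K_1(C(X))\to K_0(I)$ and $\delta_0\colon K_0(C(X))\to K_1(I)$ for the boundary maps of \eqref{eq:ext}. Given an embedding $X\subseteq\C$, let $z\in C(X)$ be the coordinate function. For a loop $\gamma$ in $\C\setminus X$, let $n_\gamma\in C(X,\Z)=K_0(C(X))$ be its winding number function.

\begin{introthm}\label{thm:main}
Let $A$ be a separable unital $C^*$-algebra for which \eqref{eq:ext} is purely large. Then $A$ has a hyponormal generator if and only if there are an embedding $X\subseteq\C$ and projections $p_\Omega\in I$, one for each component $\Omega$ of $\C\setminus X$ and zero for the unbounded one, such that
\begin{enumerate}[(a)]
\item $\delta_1[z-\lambda]=-[p_\Omega]$ for $\lambda\in\Omega$;
\item $\delta_0(n_\gamma)$ is the class of a unitary in $p_\Omega Ip_\Omega$ for every loop $\gamma$ in $\Omega$;
\item $p_\Omega$ is full in $I$ whenever $\partial\Omega$ contains an isolated point of $X$.
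\end{enumerate}
\end{introthm}

Condition (b) is vacuous for $I=\KK$. When $X$ is a Cantor set it is the only condition, and it says that $\delta_0=0$. The ideal need not be simple or nuclear, and it need not contain a non-zero projection (see Corollary~\ref{cor:all}).

For purely infinite simple ideals we solve the subnormal problem as well. A \emph{domain} is a non-empty connected open subset of $\C$.

\begin{introthm}\label{thm:pi}
Let $A$ be a separable unital $C^*$-algebra whose commutator ideal is proper, essential, purely infinite and simple.
\begin{enumerate}[(i)]
\item $A$ has a hyponormal generator if and only if there is an embedding $X\subseteq\C$ whose polynomial hull $\widehat X$ has no isolated points, such that $\delta_0(n_\gamma)=0$ for all loops $\gamma$ in $\C\setminus\widehat X$.
\item $A$ has a subnormal generator if and only if there are an embedding $X\subseteq\C$ and a bounded domain $G$ with $\partial G\subseteq X\subseteq\overline G$, such that $\delta_1[z-\lambda]=0$ and $\delta_0(n_\gamma)=0$ for all points $\lambda$ and loops $\gamma$ in $\C\setminus\overline G$.
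\end{enumerate}
\end{introthm}

For example, if $X$ is connected, then such an algebra has a hyponormal generator exactly when $X$ is planar and not a point.

Our last result makes no assumption on $I$. Let $U$ be the unilateral shift. The \emph{quantum double suspension} (\cite{HS}) of a unital $C^*$-algebra $B$ is $\Sigma^2B=C^*(U)\otimes1+\KK\otimes B$.

\begin{introthm}\label{thm:circle}
Let $A$ be a noncommutative separable unital $C^*$-algebra whose character space is homeomorphic to a circle. Then $A$ has a subnormal generator if and only if $A\cong\Sigma^2B$ for some non-zero separable unital $C^*$-algebra $B$.
\end{introthm}

The proof of Theorem~\ref{thm:main} has two parts. First we lift $z$ to an element $a+ib\in A$, with $a$ and $b$ self-adjoint, such that $i[a,b]$ is strictly positive in $I$. For this we build Bergman operators on bundles of $I$-modules, which are relatives of the bundle shifts of Abrahamse and Douglas (\cite{AD}), and apply the absorption theorem of \cite{EK}. Then we perturb $b$. Averaging $b$ over unitaries in $C^*(1,a)$ preserves hyponormality, and a suitable average makes a corner of $b$ between two spectral regions of $a$ vanish exactly. Anything placed in this empty corner can be recovered by multiplying with functions of $a$, however small its coefficient. A second average shows that small coefficients do not destroy hyponormality.

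Section~\ref{sec:prelim} collects what we need about hyponormal operators and extensions, and Section~\ref{sec:circle} deals with the circle. The lift is constructed in Section~\ref{sec:lift}. Theorems~\ref{thm:main} and~\ref{thm:pi} are proved in Section~\ref{sec:proof}.

\section{Preliminaries and basic facts - extensions}\label{sec:prelim}

\begin{notation}
The letters $A$, $I$ and $X$ are as in \eqref{eq:ext}. We call $T$ a \emph{generator} if $A=C^*(1,T)$.\footnote{After adding a large scalar to $T$, the unit may be omitted.} We write $D(T)=T^*T-TT^*$, so that $D(a+ib)=2i[a,b]$ for self-adjoint $a,b$. The \emph{cokernel projection} of a left invertible element $x$ is $1-x(x^*x)^{-1}x^*$.

For a Hilbert $I$-module $E$, the adjointable and compact operators are denoted by $\LL(E)$ and $\KK(E)$. We regard $v\in E$ as an operator $I\to E$, so that $v^*w=\langle v,w\rangle$. A dot denotes the class modulo $\KK(E)$.
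\end{notation}

Subnormality is preserved by $*$-homomorphisms (\cite{BD}), so it makes sense in any $C^*$-algebra. We use the following standard facts about a hyponormal operator $T$ (see \cite{MP}). Its norm is its spectral radius. Its translates, its restrictions to invariant subspaces and its inverse (if any) are hyponormal. In particular,
\begin{equation}\label{eq:resolvent}
\|(T-\lambda)^{-1}\|=\dist(\lambda,\sigma(T))^{-1}\qquad(\lambda\notin\sigma(T)).
\end{equation}
Moreover,
\begin{equation}\label{eq:basic}
\|(T-\lambda)\xi\|^2=\|(T-\lambda)^*\xi\|^2+\|D(T)^{1/2}\xi\|^2 ,
\end{equation}
so an eigenvector of $T$ spans a reducing subspace and lies in $\ker D(T)$.

\begin{lemma}[\cite{Bunce}]\label{lem:bunce}
If $T$ is a hyponormal generator of $A$, then $\chi\mapsto\chi(T)$ is a homeomorphism from $X$ onto the set of $\lambda\in\C$ for which $T-\lambda$ is not left invertible.
\end{lemma}

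\begin{proof}
The map is continuous and injective, and takes values in this set. If $T-\lambda$ is not left invertible, some state vanishes on $(T-\lambda)^*(T-\lambda)$, hence also on $(T-\lambda)(T-\lambda)^*$. Its multiplicative domain contains $T$, so it is a character sending $T$ to $\lambda$.
\end{proof}

\subsection{Extensions}

\begin{defin}[\cite{EK}]\label{def:pl}
We call $A$, or the extension \eqref{eq:ext}, \emph{purely large} if $I$ is non-zero and stable and, for every $c\in A\setminus I$, the algebra $\overline{cIc^*}$ contains a stable subalgebra that is full in $I$.
\end{defin}

In this case $X\neq\emptyset$, and every ideal of $A$ either contains $I$ or is contained in it. In particular $A\subseteq M(I)$.

Let $X\subseteq\C$, and let $\gamma\colon\R/\Z\to\C\setminus X$ be a loop. Then $z-\gamma$ is invertible in $C(\R/\Z,C(X))$, and the index map sends it to a class
\[
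\ind(\gamma)\in K_0(C(\R/\Z,I))\cong K_0(I)\oplus K_1(I).
\]
If $T$ lifts $z$ and $T-\lambda$ is left invertible along $\gamma$ with cokernel projection $q_\lambda$, then $\ind(\gamma)=-[q\circ\gamma]$.

The above isomorphism is given as follows. Write a loop of projections as $w_tw_t^*$, $0\le t\le1$, for a continuous path of partial isometries with constant initial projection $e$. Its class is $([e],[w_0^*w_1])$, and $w_0^*w_1$ is a unitary in $eIe$. The function $z-\gamma(t)$ is homotopic through invertibles to $(z-\gamma(0))\exp(2\pi i\,n_\gamma t)$. Hence, with the appropriate sign convention for $\delta_0$ (which does not affect our theorems),
\begin{equation}\label{eq:ind}
\ind(\gamma)=\bigl(\delta_1[z-\gamma(0)],\,\delta_0(n_\gamma)\bigr).
\end{equation}

\begin{defin}
A number $\lambda$ is a \emph{large point} of $T\in\LL(E)$ if for every $\eps>0$ there is an adjointable isometry $V\colon\ell^2(I)\to E$ with $\|(T-\lambda)V\|<\eps$.
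\end{defin}

The large points form a closed set. Recall that $\ell^2(I)\cong I$ if $I$ is stable, and that $\ell^2(eI)\cong\ell^2(I)$ if $e\in I$ is a full projection (see \cite[Chapter~7]{Lance}).

\begin{lemma}\label{lem:large}
Let $I$ be non-zero, separable and stable. Let $T\in M(I)$ satisfy $D(T)\in I$ and $\sigma(\dot T)\subseteq X\subseteq\C$, and suppose that every point of $X$ is a large point of $T$. Then $\sigma(\dot T)=X$, and $C^*(1,T)+I$ is purely large with commutator ideal $I$.
\end{lemma}

\begin{proof}
Large points clearly lie in $\sigma(\dot T)$, and the commutator ideal is $I$ because $I$ has no characters. Let $c$ be a lift of $f(\dot T)$, where $0\neq f\in C(X)$. We may assume that $f(\lambda)=1$ for some $\lambda\in X$. Then $|f-1|^2\le\frac12+C|z-\lambda|^2$ for some constant $C$, so there is an isometry $V\in M(I)$ with $\|(\dot c-1)\dot V\|<1$. By stability there are isometries $r_n\in M(I)$ with $kr_n\to0$ for all $k\in I$. Thus $\|cVr_n-Vr_n\|<1$ for large $n$, and $cVr_n$ is left invertible. Its polar part is an isometry $w\in cM(I)$, and $wIw^*\subseteq cIc^*$ is stable and full.
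\end{proof}

\begin{prop}\label{prop:recognition}
Let $A$ be purely large and $X\subseteq\C$. Let $E$ be a countably generated Hilbert $I$-module, and let $T\in\LL(E)$ satisfy $D(T)\in\KK(E)$. Suppose that
\begin{enumerate}[(i)]
\item every point of $X$ is a large point of $T$;
\item for $\lambda\notin X$, the operator $T-\lambda$ is left invertible with cokernel projection $q_\lambda\in\KK(E)$, and $[q\circ\gamma]=-\ind(\gamma)$ for every loop $\gamma$ in $\C\setminus X$.
\end{enumerate}
Then there is a unitary $u\colon E\to I$ such that $uTu^*$ belongs to $A$ and lifts $z$.
\end{prop}

\begin{proof}
By (i), $\ell^2(I)$ is a summand of $E$. By Kasparov's stabilisation theorem we may therefore assume that $E=I$. Let $\tau_1$ be the Busby map of $A$, and let $\tau_2(f)=f(\dot T)$. By Lemma~\ref{lem:large}, both are unital purely large extensions of $C(X)$ by $I$.

By (ii) and \eqref{eq:ind}, their boundary maps agree on the classes $[z-\lambda]$ and $n_\gamma$. As $X$ is planar, the groups $K_1(C(X))$ and $K_0(C(X))=C(X,\Z)$ are free, and the first is generated by the classes $[z-\lambda]$ (see \cite[Chapter~7]{HR}). The second is generated by the $n_\gamma$, because the indicator function of a clopen subset of $X$ is the winding number function of a cycle in $\C\setminus X$. The universal coefficient theorem (\cite{RS}) now gives $[\tau_1]=[\tau_2]$ in $\operatorname{Ext}(C(X),I)$.

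Hence there are $*$-homomorphisms $\sigma_j\colon C(X)\to M(I)$ such that $\tau_1\oplus\dot\sigma_1$ and $\tau_2\oplus\dot\sigma_2$ are conjugate by a unitary multiplier. Fix $x_0\in X$. Replacing $\sigma_j(f)$ by $\sigma_j(f)+f(x_0)(1-\sigma_j(1))$ makes $\sigma_j$ unital and preserves the conjugacy. By the unital case of the main theorem of \cite{EK}, a unital purely large extension of a separable nuclear algebra by $I$ absorbs every unital trivial extension, up to conjugation by a unitary multiplier. So $\tau_1$ and $\tau_2$ are conjugate by a unitary in $M(I)$.
\end{proof}

\section{Algebras with a circle of characters}\label{sec:circle}

When $X$ is a circle, the generator can be written down explicitly. It is an operator weighted shift whose moments are weighted sums of generators of $B$. The summands are then recovered one at a time in order of decreasing weight, a device also used in \cite{OZ,CGW}.

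\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Let $B$ be generated by positive elements $b_1,b_2,\dots$ with $\sum\|b_j\|<\infty$. Writing $e_{mn}$ ($m,n\geq0$) for the matrix units of $\KK$, set
\[
M_n=1+\sum_{j\ge1}2^{-jn}b_j,\qquad S=\sum_{n\geq0}e_{n+1,n}\otimes M_{n+1}^{1/2}M_n^{-1/2}.
\]
Since $M_n\to1$, we have $S-U\otimes1\in\KK\otimes B$. Let $m_r$ be normalised arc length on $\{|z|=r\}$, represent $B$ faithfully, and consider the operator-valued measure $\mu=m_1\cdot1+\sum_jm_{2^{-j/2}}\,b_j$. The map $z^n\xi\mapsto\delta_n\otimes M_n^{1/2}\xi$, where $(\delta_n)$ here denotes the standard basis of $\ell^2$, identifies $S$ with multiplication by $z$ on the closure of the polynomials in $L^2(\mu)$. So $S$ is subnormal.

The algebra $C^*(1,S)$ contains the cokernel projection $e_{00}\otimes1$ of $S$. It therefore contains the compressions $e_{00}\otimes M_0^{-1/2}M_nM_0^{-1/2}$ of $S^{*n}S^n$, their limit $e_{00}\otimes M_0^{-1}$, and so every $e_{00}\otimes M_n$. Since
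\[
b_j=\lim_{n\to\infty}2^{jn}\Bigl(M_n-1-\sum_{k<j}2^{-kn}b_k\Bigr),
\]
it contains $e_{00}\otimes B$. Finally $S^n(e_{00}\otimes1)=e_{n0}\otimes M_n^{1/2}M_0^{-1/2}$, and so $C^*(1,S)=\Sigma^2B$.

Conversely, let $S$ be a subnormal generator of $A$. By Lemma~\ref{lem:bunce} its left spectrum is a Jordan curve, so $\sigma(S)$ lies in the closed region bounded by this curve. By the theorems of Carath\'eodory and Mergelyan, a Riemann map $\varphi$ from this region to the closed disc and its inverse are uniform limits of polynomials. Thus $\varphi(S)$ is again a subnormal generator, and we may assume that $X=\T$ and that $S$ lifts $z$. Then $S$ is a left invertible contraction and $1-S^*S\in I$.

Let $q_n\in I$ be the cokernel projection of $S^n$. We claim that the increasing sequence $(q_n)$ is an approximate unit for $I$. If not, there is an irreducible representation of $I$ on a space $H$ with $\NN=\bigcap_nS^nH\ne0$. The restriction $S|_\NN$ is invertible and its approximate point spectrum lies in $\T$, so its spectrum lies in $\T$. Being hyponormal, it is unitary. As $S$ is a contraction, $\NN$ reduces $S$, and so $\NN=H$. But then $I$ acts as zero, which is absurd.

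Now represent $A$ faithfully on $H$, and let $e_n=q_{n+1}-q_n$. Since $S$ induces a bijection $S^nH/S^{n+1}H\to S^{n+1}H/S^{n+2}H$, the polar part $u_n\in I$ of $e_{n+1}Se_n$ is a partial isometry from $e_n$ to $e_{n+1}$. This identifies $I$ with $\KK\otimes B$, where $B=e_0Ie_0$, in such a way that $u_n=e_{n+1,n}\otimes1$.

For $\xi\in e_nH$ and $\eta\in S^{n+1}H$ we have
\[
|\langle S\xi,S\eta\rangle|\le\|(1-S^*S)e_n\|\,\|\xi\|\,\|\eta\|.
\]
As $S$ is bounded below and $\|(1-S^*S)e_n\|\to0$, it follows that $\|(1-e_{n+1})Se_n\|\to0$, and then that $\|Se_n-u_n\|\to0$. Given $\lambda\in\T$ and $N\geq1$, put
\[
w_k=N^{-1/2}\sum_{j=0}^{N-1}\lambda^{-j}e_{n_k+j,0}\otimes1,
\]
where $n_{k+1}>n_k+N$ and the $n_k$ are so large that $\sum_k\|(S-U\otimes1)w_k\|<1/N$. The $w_k$ define an adjointable isometry $V\colon\ell^2(e_0I)\to I$ with $\|(U\otimes1-\lambda)V\|=\sqrt{2/N}$. So $\lambda$ is a large point of both $U\otimes1$ and $S$, regarded as multipliers of $I$.

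By Lemma~\ref{lem:large}, $\Sigma^2B$ is purely large and $A\to M(I)$ is injective. Both $S$ and $U\otimes1$ have cokernel projection $e_0$, and loops in the open disc are contractible. Proposition~\ref{prop:recognition} therefore applies to the algebra $\Sigma^2B$ and the operator $S$, and gives $A\cong\Sigma^2B$.
\end{proof}

\section{A hyponormal lift}\label{sec:lift}

Throughout this section, $I$ is non-zero, separable and stable. We construct two kinds of operators. The first carries the index on a component of $\C\setminus X$. The second has no index and supplies large points.

\subsection{Bergman operators}

We begin by realising $K$-theoretic data by a holomorphic bundle, using Poincar\'e series.

\begin{lemma}\label{lem:field}
Let $\Omega$ be a bounded domain and $e\in I$ a projection. Let $\eta\colon\pi_1(\Omega)\to K_1(I)$ be a homomorphism whose values are classes of unitaries in $eIe$. There is a smooth function $p\colon\Omega\to I$, whose values are projections equivalent to $e$, such that $p\,\db p=0$ and $[p\circ\gamma]=([e],-\eta(\gamma))$ for every loop $\gamma$.
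\end{lemma}

\begin{proof}
Let $\kappa\colon\mathbb D\to\Omega$ be the universal covering, with deck group $\Lambda\cong\pi_1(\Omega)$. As $\Lambda$ is free, $\eta$ lifts to a homomorphism $\rho$ from $\Lambda$ to the unitary group of $eIe$. The translates of a small disc are disjoint and have finite total area, so $\sum_{\beta\in\Lambda}|\beta'|^2$ converges locally uniformly. For $h\in H^\infty(\mathbb D)$ we may therefore define a holomorphic function $F_h\colon\mathbb D\to eIe$ by
\[
F_h(\zeta)=\kappa'(\zeta)^{-2}\sum_{\beta\in\Lambda}h(\beta\zeta)\,\beta'(\zeta)^2\rho(\beta)^* .
\]
The chain rule gives $F_h(\beta\zeta)=\rho(\beta)F_h(\zeta)$. Write $F_n$ for $F_h$ when $h$ is the $n$th monomial. Choose isometries $r_n\in M(I)$ with orthogonal ranges, and set $s=\sum_{n\geq0}2^{-n}F_nr_n^*$.

We claim that $ss^*=\sum4^{-n}F_nF_n^*$ is invertible in $eIe$ at each point $\zeta_0$. The function
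\[
h(\zeta)=\frac{\kappa(\zeta)-\kappa(\zeta_0)}{\zeta-\zeta_0}
\]
is bounded, is non-zero at $\zeta_0$, and vanishes on the rest of the orbit of $\zeta_0$. So $F_h(\zeta_0)$ is invertible. By dominated convergence, the same holds for some Fej\'er mean of $h$. Thus a finite linear combination of the $F_n(\zeta_0)$ is invertible, which proves the claim.

Put $w=s^*(ss^*)^{-1/2}$. Then $w^*w=e$ and $w(\beta\zeta)=w(\zeta)\rho(\beta)^*$. Hence $p=ww^*=s^*(ss^*)^{-1}s$ descends to $\Omega$ and has the stated classes. Applying $\db$ to $sp=s$ gives $s\,\db p=0$, and so $p\,\db p=0$.
\end{proof}

We use H\"ormander's estimate in the following form (\cite{Hormander}, see also \cite[Lecture~1]{Berndtsson}). Let $\psi$ be a smooth real function on a domain with $m=\partial^2\psi/\partial z\partial\bar z>0$. If $m^{-1/2}g\in L^2(\exp(-\psi))$, then there is $u$ with
\begin{equation}\label{eq:hormander}
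\db u=g,\qquad\|u\|\le\|m^{-1/2}g\|,
\end{equation}
the norms being those of $L^2(\exp(-\psi))$. Working coordinatewise, this holds for functions with values in a separable Hilbert space.

\begin{lemma}\label{lem:bergman}
Let $\Omega$ be a bounded domain, $d=\dist(\cdot,\partial\Omega)$, and let $p\colon\Omega\to I$ be a smooth projection-valued function with $p\,\db p=0$. There are a weight $\psi$ and a complemented submodule $E\subseteq L^2(\Omega,\exp(-\psi))\otimes I$, invariant under multiplication by $z$, such that $S=z|_E$ satisfies the following:
\begin{enumerate}[(i)]
\item $\sigma(S)\subseteq\overline\Omega$, and $D(S)$ is a strictly positive element of $\KK(E)$ of norm at most $\sup_\Omega d^2$;
\item there is a continuous map $v\colon\Omega\to E$, whose values generate $E$, such that for $\lambda\in\Omega$ we have $v_\lambda^*v_\lambda=p_\lambda$ and $S-\lambda$ is left invertible with cokernel projection $v_\lambda v_\lambda^*$;
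\item if the projections $p_\lambda$ are full, then every point of $\partial\Omega$ is a large point of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compose a smooth strictly subharmonic exhaustion function of $\Omega$ with a rapidly increasing convex function. This gives $\psi\geq0$ with
\[
m^{-1/2}\le d/2,\qquad m^{-1/2}\|\db p\|\le1/2 .
\]
Let $L=L^2(\Omega,\exp(-\psi))\otimes I$, on which $p$ acts by multiplication. Let $P_0\in\LL(L)$ be the scalar Bergman projection tensored with the identity. We verify statements about $\LL(L)$ in the spaces $L\otimes_IH=L^2(\Omega,\exp(-\psi);H)$, where $H$ is an arbitrary separable non-degenerate representation of $I$.

\emph{The module.} Put $\nabla=\db-(\db p)$, acting on distributions. Since $p\,\db p=0$, we have $\db p=(\db p)p$, and hence
\begin{equation}\label{eq:nabla}
\nabla(pu)=p\,\db u .
\end{equation}
Let $\OO\subseteq L\otimes_IH$ be the closed subspace of those $s$ with $ps=s$ and $\nabla s=0$. By \eqref{eq:nabla}, the self-adjoint operator $pP_0p$ has range in $\OO$, and so it vanishes on $\OO^\perp$. For $s\in\OO$, the estimate \eqref{eq:hormander} gives
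\[
\|(1-P_0)s\|\le\|m^{-1/2}(\db p)s\|\le\|s\|/2 .
\]
Thus $pP_0p\geq\frac34$ on $\OO$. It follows that $pP_0p\in\LL(L)$ has spectrum in $\{0\}\cup[\frac34,1]$, and that its support projection $P\in\LL(L)$ acts as the projection onto $\OO$ for every $H$. Set $E=PL$. Note that $P\in pP_0\LL(L)$. In particular, every $s\in\OO$ has the form $pf$ with $f$ holomorphic, and so is smooth.

\emph{Proof of (i).} The space $\OO$ is invariant under bounded holomorphic functions, so $S$ is well defined and $\sigma(S)\subseteq\overline\Omega$. We have $D(S)=Pz(1-P)\bar zP$. Given $s\in\OO$, solve $\db u=s$ as in \eqref{eq:hormander}. Since $\nabla(\bar zs)=s$, equation \eqref{eq:nabla} shows that $\bar zs-pu\in\OO$. Therefore
\begin{equation}\label{eq:hankel}
\|D(S)^{1/2}s\|=\|(1-P)\bar zs\|\le\tfrac12\|ds\| .
\end{equation}
By Montel's theorem, the product of a function in $C_0(\Omega)$ with the scalar Bergman projection is compact. As $dp\in C_0(\Omega,I)$, the operators $dpP_0$ and $dP$ lie in $\KK(L)$. By \eqref{eq:hankel}, $D(S)$ is compact and satisfies the norm bound. If $D(S)s=0$, then $\bar zs\in\OO$, and so $s=\nabla(\bar zs)=0$. Every irreducible representation of $\KK(E)$ is induced from one of $I$, so $D(S)$ is strictly positive.

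\emph{Proof of (ii).} The map $J\colon I\to E$, $J\xi=p(1\otimes\xi)$, is adjointable. For $\lambda\in\Omega$, consider
\[
\OO\oplus p_\lambda H\longrightarrow\OO,\qquad(s,\xi)\longmapsto(z-\lambda)s+J\xi .
\]
Evaluation at $\lambda$ shows that this map is injective. Given $t\in\OO$, put $\xi=t(\lambda)$ and $s=(t-J\xi)/(z-\lambda)$. Then $s$ is bounded near $\lambda$ and square integrable, and $\nabla s=0$ away from $\lambda$. A point is removable for bounded solutions of this equation, so $s\in\OO$. Hence the map is surjective.

Taking $H$ faithful, we see that the corresponding operator $E\oplus p_\lambda I\to E$ is invertible. So $S-\lambda$ is left invertible. If $q_\lambda$ is its cokernel projection, then $w_\lambda=q_\lambda Jp_\lambda$ is an isomorphism from $p_\lambda I$ onto $q_\lambda E$. Put
\[
v_\lambda=w_\lambda(w_\lambda^*w_\lambda+1-p_\lambda)^{-1/2}.
\]
If the $v_\lambda$ did not generate $E$, then for some $H$ there would be a non-zero $s\in\OO$ with $q_\lambda s=0$ for all $\lambda$. But such an $s$ lies in every $(z-\lambda)\OO$, and so vanishes identically.

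\emph{Proof of (iii).} If $s\in q_\lambda\OO$, then \eqref{eq:basic} and \eqref{eq:hankel} give
\[
\|(z-\lambda)s\|=\|D(S)^{1/2}s\|\le\tfrac12d(\lambda)\|s\|+\tfrac12\|(z-\lambda)s\| .
\]
Hence
\begin{equation}\label{eq:peak}
\|(S-\lambda)v_\lambda\|=\|D(S)^{1/2}v_\lambda\|\le d(\lambda).
\end{equation}
Since $D(S)^{1/2}E$ is dense, $v_\lambda^*\xi\to0$ as $d(\lambda)\to0$ for every $\xi\in E$. Given $\mu\in\partial\Omega$ and $\eps>0$, we can therefore choose $\lambda_n\in\Omega$ with
\[
\sum_n|\lambda_n-\mu|<\eps,\qquad\sum_{k\ne n}\|v_{\lambda_k}^*v_{\lambda_n}\|<\tfrac12 .
\]
The map $W\colon\bigoplus_np_{\lambda_n}I\to E$, $(\xi_n)\mapsto\sum v_{\lambda_n}\xi_n$, is then bounded. By \eqref{eq:peak} its adjoint is defined on $D(S)^{1/2}E$, so $W$ is adjointable. Moreover $W^*W\geq\frac12$ and $\|(S-\mu)W\|\le2\eps$. The $p_{\lambda_n}$ are full and mutually equivalent, so the domain of $W$ is isomorphic to $\ell^2(I)$. The isometry $V=W(W^*W)^{-1/2}$ satisfies $\|(S-\mu)V\|\le3\eps$.
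\end{proof}

\subsection{Operators with small spectrum}

For $s>0$, let $\nu_s$ be the Gaussian measure on $\R$ with Fourier transform $\exp(-su^2)$. For a self-adjoint element $a$, define
\begin{equation}\label{eq:gauss}
\begin{split}
\Gamma_{a,s}(y)&=\int\exp(ita)\,y\exp(-ita)\,d\nu_s(t)\\
&=\sum_{n\geq0}\frac{(2s)^n}{n!}\,a^n\exp(-sa^2)\,y\exp(-sa^2)\,a^n .
\end{split}
\end{equation}
Both expressions equal $\exp(-s(\operatorname{ad}a)^2)(y)$. The map $\Gamma_{a,s}$ is a unital positive $C^*(1,a)$-bimodule map, so
\begin{equation}\label{eq:average}
D\bigl(a+i\Gamma_{a,s}(b)\bigr)=\Gamma_{a,s}\bigl(D(a+ib)\bigr).
\end{equation}
Also, $\Gamma_{a,s}(b)-b$ lies in the closed span of the elements $a^j[a,b]a^k$. If $y\geq0$ acts on a Hilbert space, the closure of the range of $\Gamma_{a,s}(y)$ is the smallest closed $a$-invariant subspace containing the range of $y$.

\begin{lemma}\label{lem:small}
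Let $C\subseteq\C$ be a compact set of positive area. There is $R\in\LL(\ell^2(I))$ such that $\sigma(R)\subseteq C$ and $D(R)$ is a strictly positive element of $\KK(\ell^2(I))$.
\end{lemma}

\begin{proof}
By a theorem of Carey and Pincus (\cite{CP}, see also \cite{MP}), the support of area measure restricted to $C$ is the spectrum of a hyponormal operator $T_0=a_0+ib_0$ on $\ell^2$ that has rank-one self-commutator and no non-zero normal summand. Put
\[
a=\Gamma_{b_0,1}(a_0),\qquad T_s=a+i\Gamma_{a,s}(b_0)\qquad(s>0).
\]
Then $T_s-T_0$ is compact. By \eqref{eq:average} and its analogue for the real part, $D(T_s)=\Gamma_{a,s}(D')$, where $D'=2i[a,b_0]=\Gamma_{b_0,1}(D(T_0))\geq0$.

Let $\mathcal M$ and $\NN$ be the closures of the ranges of $D'$ and $D(T_s)$. Then $\mathcal M$ is $b_0$-invariant and contains the ranges of $D(T_0)$ and $a-a_0$. The space $\NN$ is the closed span of the $a^n\mathcal M$. It is invariant under $a$, and hence under $a_0$. It is also invariant under $b_0$, since $[b_0,a^n]$ has range in $\sum_{j<n}a^j\mathcal M$. So $\NN^\perp$ is a normal summand of $T_0$, and must be zero. Thus $D(T_s)$ is injective.

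It follows that $T_s$ has no eigenvalues. For $\lambda\notin C$ the operator $T_s-\lambda$ is Fredholm of index zero, so $\sigma(T_s)\subseteq C$. The operator $a$ has no eigenvalues either, since an eigenvector $\xi$ would satisfy $\langle D(T_s)\xi,\xi\rangle=0$. Hence the self-adjoint operator $\operatorname{ad}a$ on the Hilbert--Schmidt class is injective. Therefore $\Gamma_{a,s}(y)\to0$ as $s\to\infty$ for every Hilbert--Schmidt operator $y$, and in particular $\|D(T_s)\|\to0$.

The bounded norm-continuous function $t\mapsto T_{1/t}$ is a multiplier of $\KK\otimes C_0(0,1]$. Its self-commutator is a strictly positive element of this algebra, and its spectrum lies in $C$ by \eqref{eq:resolvent}. A strictly positive contraction in $I$ defines a non-degenerate $*$-homomorphism $C_0(0,1]\to I$. Let $R$ be the image of our multiplier in $M(\KK\otimes I)=\LL(\ell^2(I))$.
\end{proof}

\subsection{The lift}

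\begin{prop}\label{prop:lift}
Let $A$ be purely large, and suppose that the conditions of Theorem~\ref{thm:main} hold. Then there is $T\in A$ such that $D(T)$ is strictly positive in $I$ and $C^*(1,T)+I=A$.
\end{prop}

\begin{proof}
Let $X_0$ be the perfect kernel of $X$. We first arrange that every non-empty relatively open subset of $X_0$ has positive area. If $X_0\neq\emptyset$, it is the support of a non-atomic probability measure. Add this measure to area measure on a large square. By the Oxtoby--Ulam theorem (\cite{OU}), a finite non-atomic measure on a square that has full support and vanishes on the boundary is carried to a multiple of area by a homeomorphism $h$ fixing the boundary. Extend $h$ to $\C$ by the identity. By the Alexander trick $h$ is isotopic to the identity, so $z-\gamma$ and $h(z)-h\circ\gamma$ are homotopic through invertibles. Hence conditions (a)--(c) pass to the embedding $h(X)$, which has the required property.

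For each bounded component $\Omega$ of $\C\setminus X$, apply Lemma~\ref{lem:field} with $e=p_\Omega$ and $\eta(\gamma)=\delta_0(n_\gamma)$, as (b) permits. Let $S_\Omega$ be the resulting operator from Lemma~\ref{lem:bergman}. Choose compact sets $C_n\subseteq X_0$ of positive area, with diameters tending to zero, such that every open set meeting $X_0$ contains one of them. Let $R_n$ be the corresponding operators from Lemma~\ref{lem:small}, and set
\[
T=\bigoplus_\Omega S_\Omega\oplus\bigoplus_nR_n .
\]
The inradii of the disjoint bounded components tend to zero, and $\|D(R_n)\|\le(\operatorname{diam}C_n)^2$. So $D(T)$ is compact and strictly positive.

We check the hypotheses of Proposition~\ref{prop:recognition}. Since $\|R_n-\lambda\|\le\max_{C_n}|z-\lambda|$, every point of $X_0$ is a large point of $T$. An isolated point of $X$ lies on the boundary of some component, which is bounded by (c). It is therefore a large point by (c) and Lemma~\ref{lem:bergman}(iii). These two kinds of points are dense in $X$.

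Now let $\lambda$ lie in a component $\Omega$. For every summand $Q$ of $T$ other than $S_\Omega$, we have $\|(Q-\lambda)^{-1}\|\le\dist(\lambda,X)^{-1}$ by \eqref{eq:resolvent}. So $T-\lambda$ is left invertible with the same cokernel projection as $S_\Omega-\lambda$, or is invertible if $\Omega$ is unbounded. By (a), (b) and \eqref{eq:ind}, the class of these projections along a loop $\gamma$ is $-\ind(\gamma)$. Thus $T$ is unitarily equivalent to a lift of $z$ in $A$.
\end{proof}

\section{The proof}\label{sec:proof}

In Subsection~\ref{subsec:hypo} we perturb the lift to a generator, which proves Theorem~\ref{thm:main}. That perturbation need not preserve subnormality, so Subsection~\ref{subsec:sub} uses a different one.

\subsection{Hyponormal generators}\label{subsec:hypo}

\begin{prop}\label{prop:perturb}
Let $A$ be purely large. Let $a,b\in A$ be self-adjoint elements such that $i[a,b]$ is strictly positive in $I$, and let
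\[
\BB=\{b'\in b+I_{\mathrm{sa}}: i[a,b']\geq0\}.
\]
Then $I\subseteq C^*(1,a,b')$ for all $b'$ in a dense $G_\delta$ subset of $\BB$.
\end{prop}

\begin{proof}
The set $\BB$ is closed and convex. For $y\in I_+$ and $\eps>0$, the set of $b'\in\BB$ with $\dist(y,C^*(1,a,b'))<\eps$ is open. By Baire's theorem it suffices to show that it is dense. Fix $b_0\in\BB$. After moving $b_0$ slightly towards $b$, we may assume that $i[a,b_0]$ is strictly positive. We make three arbitrarily small perturbations.

\emph{Step 1: emptying a corner.} Fix a point $t_0$ in the spectrum of the image of $a$ in $C(X)$. Choose continuous functions $\theta_n\colon\R\to[0,1]$, equal to $1$ near $t_0$, with $\theta_n\theta_{n+1}=\theta_{n+1}$ and supports shrinking to $t_0$. In the universal representation of $I$, the operator $a$ has no eigenvectors, because $i[a,b]$ is positive and injective. So $\theta_n(a)\to0$ strongly there. It follows that $\|\theta_n(a)y\|\to0$ by Dini's theorem, and that $[\theta_n(a),b_0]\to0$ weakly in $I$.

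Choose $g=\theta_N$ with $\|g(a)y\|<\eps/4$. By Mazur's theorem there is a finite convex combination $\theta$ of the $\theta_n$ with $n>N$ for which $\|[\theta(a),b_0]\|$ is as small as we like. Let $f=\theta_l$, where $l$ exceeds all the indices used in $\theta$. Put
\[
u=\exp(i\pi\theta(a)),\qquad b_1=\tfrac12(b_0+ub_0u^*).
\]
Then $b_1\in\BB$ is close to $b_0$, and $D_1=i[a,b_1]\geq\frac12i[a,b_0]$ is strictly positive. Since $f(a)u=-f(a)$ and $u^*(1-g(a))=1-g(a)$, we have
\begin{equation}\label{eq:empty}
f(a)\,b_1\,(1-g(a))=0 .
\end{equation}

\emph{Step 2: making room.} Let $b_2=\Gamma_{a,s}(b_1)$ for a small $s>0$. Then $b_2\in\BB$ is close to $b_1$ and also satisfies \eqref{eq:empty}. Put $D_2=i[a,b_2]=\Gamma_{a,s}(D_1)$. Consider the elements
\[
r=\exp(-sa^2)D_1^{1/2}x\qquad(x\in I),
\]
which are dense in $I$. The first two terms of the series \eqref{eq:gauss} show that
\[
\pm i[a,rr^*]\le rr^*+(ar)(ar)^*\le C_rD_2
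\]
for some constant $C_r$. Let $\mathcal V$ be the real span of the elements $rr^*$. Then $\mathcal V$ is dense in $I_{\mathrm{sa}}$, and for each $k\in\mathcal V$ we have $b_2+tk\in\BB$ for all sufficiently small $t>0$.

\emph{Step 3: filling the corner.} Since $\theta_{l+1}(a)\notin I$, there is a stable subalgebra $B$, full in $I$, on which $f(a)$ acts as a unit. By fullness, there are $h\in B_+$ and $x_1,\dots,x_n\in I$ with $\|y-\sum x_j^*hx_j\|<\eps/2$. By stability, there are $w_j\in B$ with $w_j^*w_j=h$ and $w_j^*w_{j'}=0$ for $j\neq j'$. Then $c=\sum w_jx_j$ satisfies $f(a)c=c$ and $\|c^*c-y\|<\eps/2$.

Put $c_1=c(1-g(a))$, so that $\|c_1^*c_1-y\|<\eps$. As $f(1-g)=0$, we have
\[
f(a)(c+c^*)(1-g(a))=c_1 .
\]
Choose $k\in\mathcal V$ so close to $c+c^*$ that $c_2=f(a)k(1-g(a))$ still satisfies $\|c_2^*c_2-y\|<\eps$. For small $t>0$, the element $b_3=b_2+tk$ lies in $\BB$. By \eqref{eq:empty} for $b_2$,
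\[
c_2=t^{-1}f(a)\,b_3\,(1-g(a))\in C^*(1,a,b_3).
\]
Hence $\dist(y,C^*(1,a,b_3))<\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the conditions hold, let $T=a+ib$ be given by Proposition~\ref{prop:lift}, and let $b'$ be given by Proposition~\ref{prop:perturb}. Then $a+ib'$ is a hyponormal generator.

Conversely, let $T$ be a hyponormal generator, and embed $X$ as in Lemma~\ref{lem:bunce}. For $\lambda\notin X$, the cokernel projection $q_\lambda$ of $T-\lambda$ belongs to $I$, depends continuously on $\lambda$, and vanishes for large $|\lambda|$. Let $p_\Omega$ be its value at some point of $\Omega$. Then (a) and (b) follow from \eqref{eq:ind} and the equality $\ind(\gamma)=-[q\circ\gamma]$.

Suppose that $\mu\in\partial\Omega$ is isolated in $X$ and that $p_\Omega$ is not full. Choose an irreducible representation $\pi$ of $A$ with $\pi(I)\neq0$ and $\pi(p_\Omega)=0$. Then $\pi(T)-\lambda$ is invertible for all $\lambda\in\Omega$. Pure largeness gives $\ker\pi\subseteq I$, so $X\subseteq\sigma(\pi(T))$. Thus $\mu$ is an isolated point of $\sigma(\pi(T))$. The restriction of $\pi(T)-\mu$ to the corresponding Riesz subspace is hyponormal and quasinilpotent, and hence zero. So $\pi(T)$ has a reducing eigenvector, and $\pi$ is one-dimensional. This contradicts $\pi(I)\neq0$, and proves (c).
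\end{proof}

\begin{coro}\label{cor:all}
Let $I$ be a non-zero separable stable $C^*$-algebra, and let $X\subseteq\C$ be a non-empty compact set without isolated points. There is a hyponormal operator $T$ such that $C^*(1,T)$ has commutator ideal isomorphic to $I$ and character space $X$.
\end{coro}

\begin{proof}
Let $N$ be a diagonal operator on $\ell^2(I)\cong I$ whose scalar entries are dense in $X$, each repeated infinitely often. By Lemma~\ref{lem:large}, $C^*(1,N)+I$ is purely large. The extension splits, so Theorem~\ref{thm:main} applies with every $p_\Omega=0$.
\end{proof}

\subsection{Purely infinite ideals}\label{subsec:sub}

Let $A$ be as in Theorem~\ref{thm:pi}. Then $I$ is non-unital, hence stable (\cite{Zhang}), and $A$ is purely large (\cite{EK}). By \cite{Cuntz}, every element of $K_0(I)$ is the class of a non-zero projection $e\in I$, and for any such $e$ every element of $K_1(I)$ is the class of a unitary in $eIe$. So on each bounded component, conditions (a)--(c) can be met with a non-zero projection. On the unbounded component they reduce to the conditions in Theorem~\ref{thm:pi}(i), which is therefore proved.

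\begin{proof}[Proof of Theorem~\ref{thm:pi}(ii)]
Let $S$ be a subnormal generator, and embed $X$ as in Lemma~\ref{lem:bunce}. In a faithful irreducible representation, $S$ is irreducible and not normal. The polynomial hull $K$ of $\sigma(S)$ is a spectral set for $S$. By Sarason's decomposition theorem (\cite{Sarason}), an operator having a spectral set $K$ with connected complement is the orthogonal sum of a normal operator and of operators with spectra in the closures of the components of the interior of $K$. So $\sigma(S)\subseteq\overline G$ for one such component $G$. Then
\[
\partial G\subseteq\partial K\subseteq\partial\sigma(S)\subseteq X\subseteq\overline G,
\]
and $\ind$ vanishes on loops outside $\overline G$. This proves necessity.

For the converse, we first find a subnormal lift of $z$. Fix a non-zero projection $e\in I$ with $[e]=0$. Apply Lemma~\ref{lem:bergman} to each of the following subdomains $\Omega_j$ of $G$:
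\begin{itemize}
\item $\Omega_0=G$, with the constant function $e$;
\item each component of $\C\setminus X$ contained in $G$, with a non-zero function $p$ from Lemma~\ref{lem:field} satisfying $[p\circ\gamma]=-\ind(\gamma)$;
\item a sequence of discs in $G\cap X$ with radii tending to zero, such that every non-empty open subset of $\C$ contained in $X$ contains one of them, with the constant function $e$.
\end{itemize}
Let $S=\bigoplus S_j$ act on $E=\bigoplus E_j$, and let $v^j_\lambda\in E_j$ be the associated vectors. As in Proposition~\ref{prop:lift}, $D(S)$ is compact and strictly positive.

The boundary of a component of $\C\setminus X$ outside $G$ lies in $\partial G$. Hence $\bigcup_j\partial\Omega_j$ is a dense subset of $X$, and every point of $X$ is a large point of $S$. A point of $G\setminus X$ lies in $\Omega_0$ and in exactly one other $\Omega_j$, while $S-\lambda$ is invertible for $\lambda\notin\overline G$. Since $[e]=0$, Proposition~\ref{prop:recognition} applies. So we may identify $\KK(E)$ with $I$ and assume that $S\in A$ lifts $z$.

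Next we find distinct points $\lambda_n\in G$ and elements $c_n\in I_+$ such that
\begin{equation}\label{eq:atoms}
c_nS=\lambda_nc_n,\qquad\sum_n\|c_n\|<\infty,\qquad C^*(c_1,c_2,\dots)=I .
\end{equation}
For each $j$, and each $\xi,\eta$ in a countable dense subset of $I$, consider the continuous function
\[
\Omega_j\ni\lambda\longmapsto(v^0_\lambda\xi+v^j_\lambda\eta)(v^0_\lambda\xi+v^j_\lambda\eta)^* .
\]
Evaluate these countably many functions on pairwise disjoint countable dense subsets of their domains, and rescale the values to obtain the $c_n$. The first two conditions in \eqref{eq:atoms} then hold.

By continuity and polarisation, $B=C^*(c_1,c_2,\dots)$ contains $v^j_\lambda I(v^0_\lambda)^*$ for all $j$ and all $\lambda\in\Omega_j$. If $\lambda,\mu\in G$ are close, then $(v^0_\lambda)^*v^0_\mu$ is invertible in $eIe$, and so $v^0_\lambda(v^0_\mu)^*\in B$. As $G$ is connected, this holds for all $\lambda,\mu\in G$. Hence $B$ contains every set $v^j_\lambda IeI(v^k_\mu)^*$. Since $e$ is full and the $v^j_\lambda$ generate $E$, we get $B=\KK(E)$.

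Finally, put $M=1+\sum c_n$ and $S'=M^{1/2}SM^{-1/2}$. Then $S'$ lifts $z$. It is subnormal, because the isometry
\[
\xi\longmapsto\bigl(M^{-1/2}\xi,\,(c_n^{1/2}M^{-1/2}\xi)_n\bigr)
\]
intertwines it with $S\oplus\bigoplus_n\lambda_n$. It remains to show that $C=C^*(1,S')$ contains $I$. Write $c_n'=M^{-1/2}c_nM^{-1/2}$, so that $c_n'S'=\lambda_nc_n'$.

We claim that $C\cap I$ contains an approximate unit for $I$. Otherwise there is a non-degenerate representation of $I$ in which the common kernel $\NN$ of $C\cap I$ is non-zero. This subspace reduces $S'$, and $S'|_\NN$ is normal because $D(S')\in C\cap I$. The ranges of the $c_n'$ have dense span and consist of eigenvectors of $S'^*$. Projecting onto $\NN$, we obtain an eigenvector of $(S'|_\NN)^*$, and hence of $S'$. But $S'$ is similar to $S$, which has no eigenvectors since $D(S)$ is injective. This proves the claim.

For $f\in C(\overline G)$, let $\Phi(f)$ be the compression to $E$ of multiplication by $f$. Then
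\[
M^{-1/2}\Phi(f)M^{-1/2}+\sum_nf(\lambda_n)c_n'\in C,
\]
since for $f=\bar z^kz^l$ this element is $S'^{*k}S'^l$. Let $f$ run through a sequence decreasing to the indicator function of $\{\lambda_n\}$. Points have zero area, so $\Phi(f)\to0$ strictly. Thus $c_n'\in I$ is a strict limit of elements of $C$, and the claim gives $c_n'\in C$. It follows that $M^{-1}=1-\sum c_n'$ lies in $C$, and hence so does every $c_n$. By \eqref{eq:atoms}, $I\subseteq C$.
\end{proof}

\begin{remark}
We have not solved the problem for arbitrary $C^*$-algebras. If $I$ is stable and has a non-zero densely defined trace, an essential extension by $I$ need not be purely large, and then Theorem~\ref{thm:main} does not apply. For subnormal generators, our results cover only the cases in Theorems~\ref{thm:pi} and~\ref{thm:circle}. The two problems differ even there: if $X$ is an arc, every algebra in Theorem~\ref{thm:pi} has a hyponormal generator and none has a subnormal one.
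\end{remark}

\end{document}
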